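\documentclass[12pt]{amsart}

\usepackage{amssymb,amsmath}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\supp}{supp}
\newcommand{\one}{\mathbf{1}}
\newcommand{\TT}{\mathbb{T}}

\title[Stability of weighted composition operators]{A short proof of the sharp stability bound for weighted composition operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $T:C(X)\to C(Y)$ be an $\epsilon$-disjointness preserving operator. By a theorem of Araujo and Font, some weighted composition operator lies within $\sqrt{17\epsilon/2}$ of $T$. We prove this in about a page, for real and complex scalars, with a weight given by an explicit formula in $T\one$. We also deduce the sharpness of the bound from the fact that the circle has no continuous mean of three variables.
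\end{abstract}

\maketitle

\section{Introduction}

A stability theorem says that approximate solutions of a problem lie near exact ones. The problem considered here is to send continuous functions with zero product to functions with zero product. Among bounded linear operators, its exact solutions are the weighted composition maps.

In what follows $X$ and $Y$ are nonempty compact Hausdorff spaces, and $C(X)$ is the space of continuous scalar functions on $X$ with the supremum norm. The scalars may be real or complex.

\begin{defn}
A \emph{weighted composition map} is an operator $S:C(X)\to C(Y)$ of the form $Sf=a\cdot(f\circ h)$, where $a\in C(Y)$ and $h:Y\to X$ is continuous on $c(a):=\{y\in Y:a(y)\ne0\}$.
\end{defn}

Every such pair $a,h$ defines an operator into $C(Y)$, since the inequality $|Sf|\le\|f\|_\infty|a|$ gives continuity at the zeros of $a$.

\begin{defn}
Given $\epsilon>0$, we call a bounded linear operator $T:C(X)\to C(Y)$ \emph{$\epsilon$-disjointness preserving}, or \emph{$\epsilon$-DP}, if
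\[
fg=0\quad\Longrightarrow\quad \|(Tf)(Tg)\|_\infty\le\epsilon\|f\|_\infty\|g\|_\infty .
\]
Taking $Y$ to be a point gives the notion of an $\epsilon$-DP functional.
\end{defn}

Dolinar \cite{Dol} showed that an $\epsilon$-DP operator of norm one is within $20\sqrt\epsilon$ of a weighted composition map. Araujo and Font lowered the bound to $\sqrt{17\epsilon/2}$ and showed that this is optimal (\cite[Theorem 2.1]{AF}, published in \cite{AF1}). Functionals are studied in \cite{AF2}, and versions of the problem for Banach lattices and for $C^*$-algebras in \cite{OT} and \cite{Ko}. This note gives new proofs of the general bound and of its optimality. It does not deal with the results of \cite{AF} on particular classes of spaces.

\medskip

{\sc The bound.}
We keep the map $h$ of Araujo and Font: $h(y)$ is the dominant atom of the measure representing $T_y:f\mapsto(Tf)(y)$. The main change is in the weight. Theirs is $T\one$ multiplied by an infinite series of Urysohn functions. The series is fitted to the level sets of $y\mapsto\|T_y\|$, a function which need not be continuous, and the error is then estimated in four ranges of $\|T_y\|$. Our weight is obtained by moving each value of $T\one$ a fixed distance towards $0$. It is visibly continuous, and the error estimate reduces to $17=3^2+4\cdot2$. In addition, the continuity of $h$ is read off from formula \eqref{var} below. One lemma thus takes the place of the ten auxiliary statements in \cite[Sections 6 and 8]{AF}.

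The operation applied to $T\one$ is known in statistics as soft thresholding. Oikhberg and Tradacete \cite[Section 5]{OT} apply similar truncations to the images of basis vectors, for a different notion of almost disjointness preserving operator.

\medskip

{\sc Sharpness.}
The examples in \cite[Section 9]{AF} play two-point measures with opposite signs against measures with three equal atoms, on specially built subsets of $\mathbb R^3$. We use the same two kinds of measures on the infinite torus. The spaces are then infinite dimensional, but the geometric construction gives way to the classical obstruction to means on the circle, due to Aumann \cite{Au} and Eckmann \cite{Ec}.

\medskip

{\bf Notation.}
We write $\one$ for the constant function $1$ and $\delta_x$ for evaluation at $x$. The regular Borel measure representing $\varphi\in C(X)'$ is $\lambda_\varphi$, and $|\lambda_\varphi|$ is its total variation. For every open set $U\subset X$,
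\begin{equation}\label{var}
|\lambda_\varphi|(U)=\sup\{|\varphi(f)|:\ \|f\|_\infty\le1,\ \supp f\subset U\}.
\end{equation}
This is the norm formula in the Riesz representation theorem \cite[Theorem 6.19]{Ru}, applied to the locally compact space $U$. That theorem is the only result quoted in the proof of the bound.

\section{Main result: How close}

\begin{thm}[Araujo and Font]\label{main}
Let $\epsilon>0$, and let $T:C(X)\to C(Y)$ be $\epsilon$-DP. Then there is a weighted composition map $S$ with
\[
\|T-S\|\le\sqrt{\frac{17\epsilon}{2}}.
\]
\end{thm}

The proof occupies Sections~\ref{functionals} and~\ref{proof}. Multiplying $T$ by $\sqrt{2/\epsilon}$, we see that \emph{it suffices to treat $\epsilon=2$}, where the bound is $\sqrt{17}$.

\begin{rem}
The statement in \cite{AF} assumes that $\|T\|=1$ and $\epsilon<2/17$; we use neither assumption. Example~\ref{sharp} shows that the bound is attained by an operator of norm one for each $\epsilon$ in that range, and that for larger $\epsilon$ there may be no better approximation than $S=0$.
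\end{rem}

\section{The dominant atom of a continuous linear functional}\label{functionals}

The following lemma is a variant of \cite[Lemma 6.3]{AF}. As in that paper, the atom comes from a gap in the values of the measure.

\begin{lem}\label{atom}
Let $\varphi\in C(X)'$ be $2$-DP with $\|\varphi\|>3$. Then there is $x\in X$ such that $p:=\lambda_\varphi(\{x\})$ and $q:=|\lambda_\varphi|(X\setminus\{x\})$ satisfy
\[
|p|\ge2\qquad\text{and}\qquad |p|\,q\le2.
\]
In particular, $q\le1$.
\end{lem}

\begin{proof}
Put $\mu:=|\lambda_\varphi|$, and let $U$ be open. If $\|f\|_\infty\le1$ and $\supp f\subset U$, then $fg=0$ for every $g$ supported in the open set $X\setminus\supp f$, which contains $X\setminus U$. So \eqref{var} gives $|\varphi(f)|\,\mu(X\setminus U)\le2$. Taking the supremum over $f$,
\begin{equation}\label{split}
\mu(U)\,\mu(X\setminus U)\le2.
\end{equation}
Since $\mu(X)>3$ and $s(3-s)\ge2$ for $s\in[1,2]$, no open set has measure in $[1,2]$. Hence the union of two open sets of measure less than $1$ again has measure less than $1$. By compactness these sets cannot cover $X$, so some point $x$ lies in none of them. All open neighborhoods of $x$ have measure greater than $2$, and regularity gives $|p|=\mu(\{x\})\ge2$. Finally, $|p|\,q\le2$ is \eqref{split} for $U=X\setminus\{x\}$.
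\end{proof}

\section{How close: Proof}\label{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
Let $\epsilon=2$, and put $Y_3:=\{y\in Y:\|T_y\|>3\}$. Define continuous functions on $Y$ by
\[
u:=T\one,\qquad t:=1-\frac{3}{\max\{3,|u|\}},\qquad a:=tu.
\]
Then $0\le t\le1$, $|u-a|\le3$, and $c(a)=\{y:|u(y)|>3\}\subset Y_3$. For $y\in Y_3$, let $h(y)$ be a point given by Lemma~\ref{atom} for $T_y$. Elsewhere define $h$ arbitrarily.

Let $U\subset X$ be open and $y\in Y_3$. The number $|\lambda_{T_y}|(U)$ is at least $2$ if $h(y)\in U$, and at most $1$ otherwise. By \eqref{var}, therefore, $h(y)\in U$ if and only if $|(Tf)(y)|>1$ for some $f$ with $\|f\|_\infty\le1$ and $\supp f\subset U$. This is an open condition on $y$. Thus $h$ is continuous on $Y_3$, and $Sf:=a\cdot(f\circ h)$ is a weighted composition map.

It remains to show that $\|T_y-S_y\|\le\sqrt{17}$ for each $y$. If $y\notin Y_3$, then $S_y=0$ and $\|T_y\|\le3$. Let $y\in Y_3$, take $p$ and $q$ from Lemma~\ref{atom}, and write $u,t,a$ for the values of these functions at $y$. Then
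\[
\|T_y-S_y\|=b+q,\qquad\text{where } b:=|p-a|.
\]
Since $u=\lambda_{T_y}(X)$, we have $|p-u|\le q\le1\le|p|$. Consequently
\begin{align*}
b&=|(p-u)+(u-a)|\le q+3,\\
b&=|(1-t)p+t(p-u)|\le|p|.
\end{align*}
So $-1\le b-q\le3$ and $bq\le2$, and we conclude that
\[
(b+q)^2=(b-q)^2+4bq\le9+8=17.\qedhere
\]
\end{proof}

\section{How close: An example}

\begin{ex}\label{sharp}
\emph{For each $\epsilon>0$, an $\epsilon$-DP operator of norm one at distance at least $\min\{1,\sqrt{17\epsilon/2}\}$ from all weighted composition maps.}

\medskip

Let $\TT$ be the unit circle, $X:=\TT^{\mathbb N}$, and $r:=\max\{\sqrt{17},\sqrt{2/\epsilon}\}$. Let $Y$ be the set of all $2$-DP functionals on $C(X)$ of norm at most $r$, with the weak$^*$ topology. It is a closed subset of a dual ball, hence compact. Define $T:C(X)\to C(Y)$ by
\[
(Tf)(\varphi):=\varphi(f).
\]
This operator is $2$-DP, and $\|T\|=r$ because $r\delta_x\in Y$. So $T/r$ is $\epsilon$-DP of norm one, and it is the required example if $\|T-S\|\ge\sqrt{17}$ for every weighted composition map $S$. Suppose instead that $d:=\|T-S\|<\sqrt{17}$, where $Sf=a\cdot(f\circ h)$. Then
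\begin{equation}\label{near}
\|\varphi-a(\varphi)\delta_{h(\varphi)}\|\le d\qquad(\varphi\in Y).
\end{equation}

\emph{Two atoms.} For $x\ne x'$ in $X$, consider
\[
\varphi:=\frac{\sqrt{17}+3}{2}\,\delta_x-\frac{\sqrt{17}-3}{2}\,\delta_{x'}.
\]
The two fractions have product $2$ and sum $\sqrt{17}$, so $\varphi\in Y$ and $\|\varphi\|=\sqrt{17}$. By \eqref{near}, $|a(\varphi)|\ge\sqrt{17}-d$. Also $h(\varphi)\in\{x,x'\}$, for otherwise the left side of \eqref{near} would be at least $\sqrt{17}$. As $X$ has no isolated points, we may let $x'\to x$, and then $\varphi\to3\delta_x$. The continuity of $a$, and then that of $h$ on $c(a)$, give
\begin{equation}\label{diag}
a(3\delta_x)\ne0\quad\text{and}\quad h(3\delta_x)=x\qquad(x\in X).
\end{equation}

\emph{Three atoms.} Since $k(3-k)\le2$ for $k=0,1,2,3$, the formula $\sigma(x_1,x_2,x_3):=\delta_{x_1}+\delta_{x_2}+\delta_{x_3}$ defines a continuous map $X^3\to Y$. By \eqref{diag}, the point $(1,1,\dots)$ has a neighborhood $V$ in $X$ with $\sigma(V^3)\subset c(a)$. By the definition of the product topology, there is an $n$ such that $V$ contains $j(z):=(1,\dots,1,z,1,\dots)$, with $z$ in the $n$th place, for every $z\in\TT$. Let $M(z_1,z_2,z_3)$ be the $n$th coordinate of
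\[
h\bigl(\delta_{j(z_1)}+\delta_{j(z_2)}+\delta_{j(z_3)}\bigr).
\]
Then $M:\TT^3\to\TT$ is continuous and symmetric, and $M(z,z,z)=z$ by \eqref{diag}.

No such map exists \cite{Au,Ec}. Indeed, in $\pi_1(\TT^3)=\mathbb Z^3$ the diagonal loop is the sum of the three coordinate loops. By symmetry, $M$ sends these three to loops of the same degree $m\in\mathbb Z$, while it sends the diagonal to a loop of degree $1$. This gives $3m=1$, a contradiction.
\end{ex}

\end{document}
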